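\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cone}{\mathcal C}
\newcommand{\leb}{\mathcal L^1}
\newcommand{\Der}{\mathscr X}
\newcommand{\glip}{\mathbf L}
\newcommand{\mrest}{\mathbin{\llcorner}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Frag}{Frag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{Alberti representations of metric currents via chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
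\begin{abstract}
We give a short, self-contained proof of Schioppa's theorem that the mass of a $k$-dimensional metric current has $(1,1+\eps)$-biLipschitz Alberti representations in the direction of every $k$-dimensional cone field. The proof rests on one explicit max--min formula and one application of the Hahn--Banach Theorem. We show that a single Lipschitz map to $\R^k$ suffices to measure the directions. We also reprove, with a better constant, the representation of metric currents by Weaver derivations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}
Schioppa \cite{curr} proved that the mass of a $k$-dimensional metric current can be decomposed along fragments of curves, and that the direction of the fragments can be prescribed within any cone in $\R^k$. This paper gives an elementary proof of that theorem. Besides standard measure theory and functional analysis, we use only the basic calculus rules for currents and derivations, which are stated in Section~\ref{sec:prelim}.

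\subsection*{Metric currents}
The currents of Ambrosio and Kirchheim \cite{AK} act on tuples of Lipschitz functions. Their definition mentions no curves, and its only axiom with geometric consequences of this kind is continuity under pointwise convergence with bounded Lipschitz constants. Schioppa's theorem extracts curve fragments from that axiom. Together with the work of De Philippis and Rindler \cite{DPR}, it shows that $n$-dimensional metric currents in $\R^n$ are flat chains. In intermediate dimensions a counterexample to flatness has recently been given in \cite{ABMT}.

\subsection*{Alberti representations and Weaver derivations}
An \textbf{Alberti representation} writes a measure as an average of $1$-rectifiable measures. The notion goes back to \cite{alberti} and was brought to metric spaces by Bate \cite{bate}. A \textbf{derivation} in the sense of Weaver \cite{weaver} is an abstract bounded vector field acting on Lipschitz functions. The derivations of a measure $\mu$ form an $L^\infty(\mu)$-module $\Der(\mu)$. The two notions were linked in \cite{deralb}.

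\subsection*{Main results}
Throughout, $(X,d)$ is a complete separable metric space, $k\ge1$, and $\R^k$ carries the $l^\infty$ norm $|\cdot|_\infty$ when Lipschitz constants are computed. In Section~\ref{sec:currents} we prove:

\begin{thm}\label{thm:main}
Let $T$ be a nonzero $k$-dimensional metric current in $X$. There is a $1$-Lipschitz map $\pi:X\to\R^k$ such that, for every $\eps>0$ and every $k$-dimensional cone field $\cone$, the mass $\|T\|$ has a $(1,1+\eps)$-biLipschitz Alberti representation in the $\pi$-direction of $\cone$. Moreover, $\Der(\|T\|)$ contains $k$ independent derivations.
\end{thm}

The original statement \cite[Thm.~1.3]{curr} allows countably many Borel sets $V_j$, each with its own map $\pi^j$. It follows from Theorem~\ref{thm:main} by taking $V_1=X$ and $\pi^1=\pi$.

We deduce Theorem~\ref{thm:main} from the following statement about one derivation. It is also due to Schioppa, see \cite{deralb} and \cite[Subsec.~7.3]{curr}. The new proof, given in Section~\ref{sec:chains}, is the core of the paper.

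\begin{thm}\label{thm:der}
Let $\mu$ be a nonzero finite Borel measure on $X$, $D\in\Der(\mu)$, $F:X\to\R^k$ a Lipschitz map, and $\cone$ a cone field with $DF(x)\in\cone(x)$ for $\mu$-a.e.~$x$. Then for every $\eps>0$ the measure $\mu$ has a $(1,1+\eps)$-biLipschitz Alberti representation in the $F$-direction of $\cone$.
\end{thm}

The second structural result of \cite{curr} extends work of Williams \cite{williams} and represents $T$ by a $k$-vector field. In Section~\ref{sec:rep} we prove it directly, in the following form:

\begin{thm}\label{thm:rep}
Let $T$ be a $k$-dimensional metric current in $X$ such that $\Der(\|T\|)$ has $N$ generators, and let $\eps>0$. There are derivations $D_1,\dots,D_N$ of norm at most $1+\eps$, and Borel functions $\theta_a$ with $|\theta_a|\le1$, indexed by the increasing $k$-tuples $a$ in $\{1,\dots,N\}$, such that
\begin{equation}\label{eq:rep}
T(f,\pi_1,\dots,\pi_k)=\int_X f\sum_a\theta_a\det(D_{a_i}\pi_j)_{i,j=1}^k\,d\|T\|.
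\end{equation}
\end{thm}

In each of the three exterior powers of $\Der(\|T\|)$ considered in \cite{curr}, a simple $k$-vector has norm at most the product of the norms of its factors, and pairs with $d\pi_1\wedge\dots\wedge d\pi_k$ through the determinant. So $\omega_T=\sum_a(\theta_aD_{a_1})\wedge D_{a_2}\wedge\dots\wedge D_{a_k}$ represents $T$ and has norm at most $(1+\eps)^k\binom Nk$. This is \cite[Thm.~1.4]{curr} with $1+\eps$ in place of the constant $C(N)$. We do not revisit the applications in \cite[Sec.~6]{curr}. For short proofs of the approximation of $1$-currents by normal currents, see \cite{BCTVW,ARB,BDP}.

\subsection*{Earlier proofs}
The proof in \cite{curr} uses Rainwater's Lemma \cite{rainwater} to isolate a set which is null on all fragments in a coordinate cone, and estimates $T$ on that set with the approximation theorem of \cite{deralb}. This is repeated for $k$ cones. Further results of \cite{deralb} then pass to arbitrary cones, improve the biLipschitz constant, and glue the pieces. A sharper approximation theorem was later proved by Bate, Eriksson-Bique and Soultanis \cite{BES}, using a lower semicontinuity argument for curves in the Lipschitz free space.

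Another way to obtain fragments is to contract $T$ to a $1$-current and apply the superposition theorems of Bate, Caputo, Tak\'a\v c, Valentine and Wald \cite{BCTVW} or of Arroyo-Rabasa and Bouchitt\'e \cite{ARB}. These theorems give more than is needed here. They complete the $1$-current to a cycle in a Banach space and rest on the Paolini--Stepanov decomposition of normal currents \cite{PS}. None of the results named in this Subsection is used below.

\subsection*{Technical tools}
We encode both the cone and the constant $1+\eps$ in one auxiliary metric $\rho$ and one function $h$. The fragments we want are then the \emph{chains}: compact sets on which $\rho(x,y)\le|h(x)-h(y)|$, parametrized by $h$. If a set contains no long discrete chain, formula \eqref{eq:u} gives a uniformly small Lipschitz function whose derivative is bounded below on that set. By continuity of the derivation, every closed set of at least half the measure therefore contains a chain of definite length. Hahn--Banach separation turns this into a measure on chains. No ambient linear space or reparametrization is needed.

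Several ingredients are borrowed. Sorting an ordered set by height is Mirsky's argument \cite{mirsky}. The use of chains and antichains to study Lipschitz functions on small sets is due to Alberti, Cs\"ornyei and Preiss \cite{ACP}; see also \cite{marchese} and, in metric spaces, \cite{deralb}, which is the closest precursor of Lemma~\ref{lem:height}. The function \eqref{eq:u} plays the part of their width functions. The separation argument is of the kind that underlies Rainwater's Lemma and the duality between modulus and plans \cite{ADS}. Contractions of a current are treated as derivations already in \cite{curr}, and Section~\ref{sec:rep} adapts the classical determinant proof of Auerbach's Lemma. The simplification comes from the choice of $\rho$, from the closed formula \eqref{eq:u}, and from applying it to sets of large measure in place of sets that are null on fragments. Routine measurability checks are collected in Section~\ref{sec:tech}.

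\section{Preliminaries}\label{sec:prelim}

We write $\glip(f)$ for the Lipschitz constant of $f$, and $\Lip(X)$ and $\Lip_{\rm b}(X)$ for the real Lipschitz and bounded Lipschitz functions. The notation $f_n\xrightarrow{w*}f$ means that $f_n\to f$ pointwise and $\sup_n\glip(f_n)<\infty$. The letter $\mu$ denotes a finite Borel measure on $X$; such a measure is Radon.

By \textbf{exhaustion} we mean the following remark. Suppose that every Borel set of positive measure has a Borel subset of positive measure with a given property. Then a maximal disjoint family of such subsets is countable and covers almost all of $X$.

\subsection{Metric currents}\label{subsec:curr}
A \textbf{$k$-dimensional metric current} is a multilinear functional $T$ on $\Lip_{\rm b}(X)\times\Lip(X)^k$ with three properties. It is continuous under $w*$-convergence of the last $k$ arguments. It vanishes at $(f,\pi_1,\dots,\pi_k)$ if some $\pi_i$ is constant on a neighbourhood of $\{f\ne0\}$. Finally, for some finite Borel measure $\mu$,
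\begin{equation}\label{eq:mass}
|T(f,\pi_1,\dots,\pi_k)|\le\prod_{i=1}^k\glip(\pi_i)\int_X|f|\,d\mu .
\end{equation}
The least such $\mu$ is the \textbf{mass} $\|T\|$, and \eqref{eq:mass} extends $T$ to $f\in L^1(\|T\|)$.

We use the following rules \cite[Thm.~3.5]{AK}. The extension is alternating and $w*$-continuous in $(\pi_1,\dots,\pi_k)$. It vanishes if some $\pi_i$ is constant on $\{f\ne0\}$. For $g_1,g_2\in\Lip_{\rm b}(X)$ it satisfies
\[
T(f,g_1g_2,\pi_2,\dots,\pi_k)=T(fg_1,g_2,\pi_2,\dots,\pi_k)+T(fg_2,g_1,\pi_2,\dots,\pi_k).
\]

\subsection{Alberti representations}
The definitions are those of \cite{curr}. A \textbf{fragment} is a Lipschitz map $\gamma$ from a nonempty compact set $\dom\gamma\subset\R$ to $X$. The space $\Frag(X)$ of fragments is metrized by the Hausdorff distance between graphs. A fragment is \textbf{$(1,1+\eps)$-biLipschitz} if
\[
|s-t|\le d(\gamma(s),\gamma(t))\le(1+\eps)|s-t|\qquad(s,t\in\dom\gamma).
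\]

A $k$-dimensional \textbf{cone field} is given by Borel maps $w:X\to\mathbb S^{k-1}$ and $\alpha:X\to(0,\pi/2)$ through
\[
\cone(x)=\bigl\{y\in\R^k:\ \tan\alpha(x)\,\langle w(x),y\rangle>\|y-\langle w(x),y\rangle w(x)\|_2\bigr\}.
\]
Each $\cone(x)$ is an open convex cone which contains $w(x)$ and does not contain $0$. A fragment is \textbf{in the $F$-direction of $\cone$} if $(F\circ\gamma)'(t)\in\cone(\gamma(t))$ for a.e.~$t\in\dom\gamma$.

\begin{defn}\label{def:alb}
An \textbf{Alberti representation} of $\mu$ is a pair $(P,\nu)$ such that:
\begin{enumerate}
\item $P$ is a regular Borel probability measure on $\Frag(X)$;
\item $\gamma\mapsto\nu_\gamma$ is a Borel map into the finite measures on $X$, with the weak* topology, and $\nu_\gamma\ll\mathscr H^1\mrest\gamma(\dom\gamma)$;
\item $\mu=\int\nu_\gamma\,dP(\gamma)$;
\item $\gamma\mapsto\nu_\gamma(A\cap\gamma(\dom\gamma\cap[a,b]))$ is Borel for all Borel $A\subset X$ and $a\le b$.
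\end{enumerate}
It is $(1,1+\eps)$-biLipschitz, or in the $F$-direction of $\cone$, if $P$-a.e.~fragment is.
\end{defn}

We put
\[
\lambda_\gamma=\gamma_\sharp(\leb\mrest\dom\gamma),\qquad\lambda_P=\int\lambda_\gamma\,dP(\gamma).
\]
The integral is defined by Lemma~\ref{lem:borel}. To obtain an Alberti representation it will be enough to arrange $\mu\ll\lambda_P$ and multiply each $\lambda_\gamma$ by $d\mu/d\lambda_P$; see Lemma~\ref{lem:RN}.

\subsection{Derivations}
A \textbf{derivation} is a bounded, weak* continuous linear map $D:\Lip_{\rm b}(X)\to L^\infty(\mu)$ with $D(fg)=fDg+gDf$. As $X$ is separable, it suffices to check continuity on sequences. Derivations are local: $Df=Dg$ a.e.~on $\{f=g\}$ \cite[Lem.~27]{weaver}. By truncation, $D$ therefore extends to a linear map on $\Lip(X)$ with these properties:
\begin{enumerate}
\item[(D1)] The norm $\|D\|=\sup\{\|Df\|_{L^\infty(\mu)}:\glip(f)\le1\}$ is finite.
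\item[(D2)] If $f_n\xrightarrow{w*}f$, then $Df_n\to Df$ weak* in $L^\infty(\mu)$.
\item[(D3)] If $f-g$ is constant on a Borel set, then $Df=Dg$ a.e.~on that set.
\end{enumerate}
By (D3), if $u$ is built from $f_1,\dots,f_m$ by maxima and minima, then at almost every point $Du$ equals one of the $Df_i$. Derivations act on $\R^k$-valued maps componentwise, and \textbf{independence} means linear independence over $L^\infty(\mu)$.

\section{Derivations and chains}\label{sec:chains}

This Section contains the proof of Theorem~\ref{thm:der}. Fix $D\in\Der(\mu)$. In the next three Lemmas we are given a compact set $K$ with $\mu(K)>0$, a function $h\in\Lip(X)$, a metric $\rho$ on $X$ biLipschitz equivalent to $d$, and a constant $c>0$. We assume that the functions
\[
q_z(x)=h(x)-h(z)-\rho(z,x)
\]
satisfy
\begin{equation}\label{eq:hyp}
Dq_z\ge c\quad\text{$\mu$-a.e.~on $K$, for each $z\in K$.}
\end{equation}
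Let $\Lambda=\sup_z\glip(q_z)<\infty$. For $r>0$ write $z\prec_r x$ if $q_z(x)>r$.

\begin{lem}\label{lem:height}
Let $N\ge1$ and $r>0$. Suppose that the nonempty Borel set $E\subset K$ contains no sequence $x_0\prec_r x_1\prec_r\dots\prec_r x_N$. Then there is $u:X\to[0,Nr]$ with $\glip(u)\le\Lambda$ and $\int_K Du\,d\mu\ge c\,\mu(E)$.
\end{lem}

\begin{proof}
For $z\in E$ let $\ell(z)\in\{0,\dots,N-1\}$ be the largest $m$ for which $E$ contains a sequence $x_0\prec_r\dots\prec_r x_m=z$. For $z,x\in E$, the relation $z\prec_r x$ implies $\ell(z)<\ell(x)$. With $i$ ranging over the values taken by $\ell$, define on $X$
\begin{equation}\label{eq:u}
g_i=ir+\sup_{\ell(z)=i}q_z,\qquad u=\max\Bigl\{0,\ \max_i\,\min\{g_i,(i+1)r\}\Bigr\}.
\end{equation}
Clearly $0\le u\le Nr$ and $\glip(u)\le\Lambda$.

The supremum is unchanged if $z$ runs over a countable dense subset of $\{\ell=i\}$, so it is a $w*$-limit of finite maxima of functions $q_z$. By \eqref{eq:hyp}, (D3) and (D2), we get $Dg_i\ge c$ a.e.~on $K$. Since $u$ is built from the $g_i$ and constants by maxima and minima, $Du\ge0$ a.e.~on $K$.

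Now let $x\in E$ and $j=\ell(x)$. Taking $z=x$ gives $g_j(x)\ge jr$. If $\ell(z)=i\ge j$, then $z\not\prec_r x$, so $g_i(x)\le(i+1)r$. Thus the entries of the maximum with $i\ge j$ are not truncated at $x$, while all other entries are at most $jr$. Hence $u(x)=g_i(x)$ for some $i$. By (D3), $Du\ge c$ a.e.~on $E$.
\end{proof}

\begin{defn}
A \textbf{chain} is a nonempty compact set $C\subset K$ such that
\begin{equation}\label{eq:chain}
\rho(x,y)\le|h(x)-h(y)|\qquad(x,y\in C).
\end{equation}
Its fragment is $\gamma_C=(h|_C)^{-1}:h(C)\to X$.
\end{defn}

Condition \eqref{eq:chain} passes to Hausdorff limits, so the chains form a compact space. The graph of $\gamma_C$ is the image of $C$ under $x\mapsto(h(x),x)$, so $C\mapsto\gamma_C$ is continuous. Its image $\Gamma\subset\Frag(X)$ is therefore compact.

For $\eta>0$, let $Z_\eta$ be the set of pairs $(C,\sigma)$ where $C$ is a chain and $\sigma$ is a probability measure on $K$ with
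\begin{equation}\label{eq:Z}
\sigma(C)=1,\qquad h_\sharp\sigma\le\eta^{-1}\leb .
\end{equation}
Both conditions pass to the limit when $C_n\to C$ and $\sigma_n\to\sigma$ weak*. For the first, integrate $\dist(\cdot,C)$. For the second, use that $\sigma(h^{-1}(I))\le\liminf_n\sigma_n(h^{-1}(I))$ for open intervals $I$. So $Z_\eta$ is compact.

\begin{lem}\label{lem:long}
There is $\eta>0$ such that, for every closed $E\subset K$ with $\mu(E)\ge\mu(K)/2$, some $(C,\sigma)\in Z_\eta$ has $C\subset E$.
\end{lem}

\begin{proof}
By (D2), there is $\eta>0$ such that $\int_KDu\,d\mu<c\,\mu(K)/2$ whenever $0\le u\le\eta$ and $\glip(u)\le\Lambda$. Given $N$, put $r=\eta/N$. By Lemma~\ref{lem:height}, $E$ must contain a sequence $x_0\prec_r\dots\prec_r x_N$.

The set $C_N=\{x_1,\dots,x_N\}$ is a chain by the triangle inequality, and the values of $h$ on it are more than $r$ apart. So the uniform probability measure $\sigma_N$ on $C_N$ satisfies, for every interval $I$,
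\[
\sigma_N(h^{-1}(I))\le\frac1N\Bigl(\frac{\leb(I)}r+1\Bigr)=\frac{\leb(I)}\eta+\frac1N .
\]
Let $(C,\sigma)$ be the limit of a subsequence of $(C_N,\sigma_N)$. Then $C\subset E$ is a chain, and \eqref{eq:Z} follows as above.
\end{proof}

\begin{lem}\label{lem:HB}
There are a Borel probability measure $P$ on $\Gamma$ and a Borel set $A\subset K$ with $\mu(A)>0$ and $\mu\mrest A\ll\lambda_P$.
\end{lem}

\begin{proof}
Let $\eta$ be given by Lemma~\ref{lem:long} and put $m=(\mu\mrest K)/\mu(K)$. Consider two sets of measures on $K$:
\[
\mathcal A=\{\tau:0\le\tau\le2m\},\qquad
\mathcal B=\Bigl\{\int\sigma\,dQ(C,\sigma):Q\text{ a probability on }Z_\eta\Bigr\}.
\]
Both are nonempty, convex and weak* compact. If they were disjoint, the Hahn--Banach Theorem would give a continuous $\varphi:K\to\R$ such that
\[
\int\varphi\,d\sigma>\max_{\tau\in\mathcal A}\int\varphi\,d\tau=2\int\varphi^+dm=:a\qquad\text{for all }(C,\sigma)\in Z_\eta .
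\]
By Markov's inequality, the closed set $E=\{\varphi\le a\}$ has $m(E)\ge1/2$. Lemma~\ref{lem:long} then gives a pair with $C\subset E$, so that $\int\varphi\,d\sigma\le a$. This is a contradiction.

Hence, for some $Q$, the probability measure $\tau=\int\sigma\,dQ$ satisfies $\tau\le2m$. Let $P$ be the image of $Q$ under $(C,\sigma)\mapsto\gamma_C$. By \eqref{eq:Z} we have $\sigma=(\gamma_C)_\sharp h_\sharp\sigma\le\eta^{-1}\lambda_{\gamma_C}$, and so $\tau\le\eta^{-1}\lambda_P$. Take $A=\{x\in K:(d\tau/d\mu)(x)>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}]
Call a fragment \emph{good} if it is $(1,1+\eps)$-biLipschitz and in the $F$-direction of $\cone$. Let $B$ be a Borel set with $\mu(B)>0$. We choose $K\subset B$, $h$ and $\rho$ so that \eqref{eq:hyp} holds and all chains give good fragments.

Let $M=\|\chi_BD\|$, which is positive because $DF\ne0$ a.e. Choose a $1$-Lipschitz $h$ such that $Dh>M/(1+\eps)$ on a set $B_1\subset B$ of positive measure. For a.e.~$x\in B_1$, the vector $DF(x)/Dh(x)$ lies in the open cone $\cone(x)$. It is thus an interior point of a cube $\{y:|y-v|_\infty\le\delta\}\subset\cone(x)$ with $v$ and $\delta$ rational. There are countably many such cubes, so one of them serves for all $x$ in a Borel set $B_2\subset B_1$ of positive measure. Put
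\[
G=\frac{F-hv}{\delta},\qquad\rho(x,y)=\max\Bigl\{\frac{d(x,y)}{1+\eps},\ |G(x)-G(y)|_\infty\Bigr\}.
\]
On $B_2$ we have $|DG|_\infty=\delta^{-1}Dh\,|DF/Dh-v|_\infty<Dh$. The function $\rho(z,\cdot)$ is the maximum of $d(z,\cdot)/(1+\eps)$ and the functions $\pm(G_i-G_i(z))$. So (D3) gives, for every $z$,
\[
D\rho(z,\cdot)\le b:=\max\Bigl\{\frac M{1+\eps},\ |DG|_\infty\Bigr\}<Dh\quad\text{a.e.~on }B_2 .
\]
Choose $c>0$ and a compact $K\subset B_2$ of positive measure on which $Dh-b\ge c$. Then \eqref{eq:hyp} holds.

Let $\gamma=\gamma_C$ for a chain $C$. Since $h(\gamma(t))=t$ and $\glip(h)\le1$, condition \eqref{eq:chain} gives
\begin{gather*}
|s-t|\le d(\gamma(s),\gamma(t))\le(1+\eps)|s-t|,\\
|F(\gamma(s))-F(\gamma(t))-(s-t)v|_\infty\le\delta|s-t| .
\end{gather*}
Thus $(F\circ\gamma)'(t)$ lies in the cube, and hence in $\cone(\gamma(t))$, for a.e.~$t$. So $\gamma$ is good.

By Lemma~\ref{lem:HB} and exhaustion, almost all of $X$ is covered by countably many sets $A_n$ with $\mu\mrest A_n\ll\lambda_{P_n}$, where $P_n$ is a probability measure on a compact set of good fragments. Each $\lambda_{P_n}$ is finite, because the domains of these fragments lie in a bounded interval. Choose $c_n>0$ with $\sum c_n=1$ and $\sum c_n\lambda_{P_n}(X)<\infty$, and let $P=\sum c_nP_n$. Then $\mu\ll\lambda_P$, and Lemma~\ref{lem:RN} gives the representation.
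\end{proof}

\section{Currents and Alberti representations}\label{sec:currents}

We now deduce Theorem~\ref{thm:main}. Let $T$ be a $k$-dimensional current and $\mu=\|T\|$. By \eqref{eq:mass}, for each Lipschitz map $\pi=(\pi_1,\dots,\pi_k)$ there is a unique $J(\pi)\in L^\infty(\mu)$ with
\begin{equation}\label{eq:J}
T(f,\pi_1,\dots,\pi_k)=\int_XfJ(\pi)\,d\mu\quad(f\in L^1(\mu)),\qquad|J(\pi)|\le\prod_{i=1}^k\glip(\pi_i).
\end{equation}
The rules in Subsection~\ref{subsec:curr} say that $J$ is alternating and is a derivation in each argument.

\begin{lem}\label{lem:chart}
If $T\neq0$, there is a $1$-Lipschitz $\pi:X\to\R^k$ with $J(\pi)\ne0$ $\mu$-a.e.
\end{lem}

\begin{proof}
If every $J(\pi)$ vanished a.e.~on a set $B$, then $\mu\mrest(X\setminus B)$ would satisfy \eqref{eq:mass}, and minimality would force $\mu(B)=0$. By exhaustion there are Borel sets $V_j$, $j\ge1$, covering almost all of $X$, and $1$-Lipschitz maps $\pi^j$ with $J(\pi^j)\ne0$ on $V_j$. We may assume that all the $\pi^j$ vanish at a common point.

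For $t=(t_1,t_2,\dots)$ with $t_j\in[0,1]$, the map $\pi^t=\sum_j2^{-j}t_j\pi^j$ is $1$-Lipschitz. By multilinearity and the bound in \eqref{eq:J},
\[
J(\pi^t)=\sum_{j_1,\dots,j_k}\Bigl(\prod_{i=1}^k2^{-j_i}t_{j_i}\Bigr)J(\pi_1^{j_1},\dots,\pi_k^{j_k}).
\]
Fix Borel representatives of the coefficients, bounded by $1$. The right side becomes a Borel function $p(t,x)$. For $x\in V_j$ it is a polynomial in $t_j$, with leading coefficient $2^{-jk}J(\pi^j)(x)\ne0$ whatever the other variables are. So $p(t,x)\ne0$ for a.e.~$t$ with respect to product Lebesgue measure. By Fubini's Theorem, almost every $\pi^t$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\pi$ from Lemma~\ref{lem:chart} and define derivations
\[
D_if=J(\pi_1,\dots,\pi_{i-1},f,\pi_{i+1},\dots,\pi_k).
\]
Since $J$ is alternating, $D_i\pi_j=\delta_{ij}J(\pi)$. As $J(\pi)\ne0$ a.e., the derivations $D_1,\dots,D_k$ are independent.

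Given a cone field $\cone$ with axis $w$, let $D=\sgn J(\pi)\sum_iw_iD_i$. Then $D\pi=|J(\pi)|\,w$ lies in $\cone$ almost everywhere. Apply Theorem~\ref{thm:der} with $F=\pi$.
\end{proof}

\begin{rem}
The first paragraph of the proof of Lemma~\ref{lem:chart} already provides the sets $V_j$ and maps $\pi^j$ of the original statement. The second paragraph serves only to merge them. As in \cite{curr}, continuity of $T$ is needed only in one argument at a time.
\end{rem}

\section{A representation formula}\label{sec:rep}

This Section does not depend on Section~\ref{sec:chains}. We keep the notation $\mu=\|T\|$ and $J$ from \eqref{eq:J}.

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Let $E_1,\dots,E_N$ generate $\Der(\mu)$. A \emph{minor of order $n$} is a function $\det(E_{p_i}g_j)_{i,j=1}^n$ with $1$-Lipschitz $g_1,\dots,g_n$. The minor of order $0$ is $1$, and minors of order greater than $N$ vanish.

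Let $\mu(B)>0$. Let $n$ be the largest order of a minor which does not vanish a.e.~on $B$, and let $M\in(0,\infty)$ be the supremum of the $L^\infty(\mu\mrest B)$ norms of the minors of order $n$. Choose a matrix $S=(E_{p_i}g_j)$ of order $n$ with $|\det S|>M/(1+\eps)$ on a set $W\subset B$ of positive measure. Define derivations $D_1,\dots,D_n$, vanishing off $W$, by
\[
(D_1f,\dots,D_nf)^{\sf T}=S^{-1}(E_{p_1}f,\dots,E_{p_n}f)^{\sf T}\quad\text{on }W.
\]
If $\glip(f)\le1$, Cramer's rule writes $D_if$ as a minor of order $n$ divided by $\det S$. Hence $\|D_i\|\le1+\eps$.

Border $S$ with a row for a generator $E_p$ and a column for $f$. The resulting determinant equals $\det S\cdot\bigl(E_pf-\sum_i(E_pg_i)D_if\bigr)$, and it vanishes a.e.~on $W$ by the choice of $n$. Since the $E_p$ generate, we obtain
\[
Df=\sum_{i=1}^n(Dg_i)\,D_if\quad\text{a.e.~on $W$, for all $D\in\Der(\mu)$ and $f\in\Lip(X)$.}
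\]
Apply this to each argument of $J$ in turn and use that $J$ is alternating. This gives, a.e.~on $W$,
\[
J(\pi_1,\dots,\pi_k)=\sum_{1\le a_1<\dots<a_k\le n}J(g_{a_1},\dots,g_{a_k})\det(D_{a_i}\pi_j)_{i,j=1}^k .
\]
On $W$ put $\theta_a=J(g_{a_1},\dots,g_{a_k})$, so that $|\theta_a|\le1$. Put $D_i=0$ for $i>n$ and $\theta_a=0$ for $a_k>n$.

By exhaustion, countably many disjoint sets $W$ cover almost all of $X$. Piece together the corresponding $D_i$ and $\theta_a$. The resulting operators have norm at most $1+\eps$, and they satisfy (D2) by dominated convergence, so they are derivations. Now \eqref{eq:rep} follows from \eqref{eq:J}.
\end{proof}

\section{Technical tools}\label{sec:tech}

It remains to check the measurability requirements of Definition~\ref{def:alb}. Nothing from Sections~\ref{sec:chains}--\ref{sec:rep} is used here.

\begin{lem}\label{lem:borel}
For every Borel $f:\R\times X\to[0,\infty]$, the function $\gamma\mapsto\int_{\dom\gamma}f(t,\gamma(t))\,dt$ is Borel on $\Frag(X)$.
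\end{lem}

\begin{proof}
By the monotone class theorem, it suffices to treat $f=\chi_Y$ with $Y$ closed. Let $Y_\gamma=\{t\in\dom\gamma:(t,\gamma(t))\in Y\}$ and let $\gamma_n\to\gamma$. If $t_n\in Y_{\gamma_n}$, the points $(t_n,\gamma_n(t_n))$ approach the compact graph of $\gamma$, so a subsequence of $(t_n)$ converges to a point of $Y_\gamma$. Hence every open neighbourhood of $Y_\gamma$ contains $Y_{\gamma_n}$ for large $n$. It follows that $\gamma\mapsto\leb(Y_\gamma)$ is upper semicontinuous.
\end{proof}

\begin{lem}\label{lem:RN}
Let $P$ be a Borel probability measure concentrated on a $\sigma$-compact set $\Gamma$ of $(1,1+\eps)$-biLipschitz fragments. If $\lambda_P$ is finite and $\mu\ll\lambda_P$, then $\mu$ has an Alberti representation $(P,\nu)$.
\end{lem}

\begin{proof}
The measure $P$ is tight, hence regular. Let $\psi$ be a Borel version of $d\mu/d\lambda_P$. The set $\Gamma'$ of those $\gamma\in\Gamma$ with $\int\psi\,d\lambda_\gamma<\infty$ is Borel by Lemma~\ref{lem:borel}, and has full $P$-measure since $\mu$ is finite. Put $\nu_\gamma=\psi\lambda_\gamma$ on $\Gamma'$ and $\nu_\gamma=0$ elsewhere. Then $\int\nu_\gamma\,dP=\psi\lambda_P=\mu$.

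For $\gamma\in\Gamma'$ the inverse $\gamma^{-1}$ is $1$-Lipschitz, so $\lambda_\gamma\le\mathscr H^1\mrest\gamma(\dom\gamma)$. Since $\gamma$ is injective,
\[
\nu_\gamma\bigl(A\cap\gamma(\dom\gamma\cap[a,b])\bigr)=\int_{\dom\gamma}\chi_{[a,b]}(t)\,(\chi_A\psi)(\gamma(t))\,dt .
\]
By Lemma~\ref{lem:borel} this is Borel in $\gamma$, and so is $\int g\,d\nu_\gamma$ for every bounded continuous $g$. This gives (2) and (4) in Definition~\ref{def:alb}.
\end{proof}

\end{document}
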